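\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\nb}{\nabla}
\newcommand{\rd}{\partial}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Sharp loss of regularity and finite-time breakdown\\ for the Ohkitani model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the logarithmically singular surface quasi-geostrophic equation
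\[
\rd_t\theta-\nb^\perp\log(10+(-\Delta)^{\frac12})\theta\cdot\nb\theta=0 .
\]
Chae, Jeong, Na and Oh solved it locally for data in $H^s$, $s>4$, in Sobolev spaces whose exponent decreases with time. We lower the threshold to the optimal $s>3$ and identify the loss. As long as the solution is classical, it lies in $H^\sigma$ for all $\sigma<se^{-\lambda t}$, where $\lambda$ is the largest value of $(-\det\nb^2\theta_0)^{1/2}$ at a saddle point of $\theta_0$. In particular, smooth data give smooth solutions. For generic data in $H^s$, the exponent $se^{-\lambda t}$ is exact while $e^{\lambda t}<2$, and the classical solution breaks down no later than $t=\lambda^{-1}\log\frac{s-1}2$. For generic data in $H^3$, no solution with linearly decreasing exponent exists.
\end{abstract}

\section{Introduction}

\subsection{Main results}

The subject of this paper is the \emph{Ohkitani model}, or logarithmically singular surface quasi-geostrophic (SQG) equation,
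\begin{equation}\label{eq}
\left\{\begin{aligned}
&\rd_t\theta+u\cdot\nb\theta=0,\\
&u=-\nb^\perp\Gamma\theta,\qquad \Gamma=\log(10+(-\Delta)^{\frac12}),
\end{aligned}\right.
\end{equation}
on $\Omega=\R^2$, $\T^2$ or $\T\times\R$. Chae, Jeong, Na and Oh \cite{CJNO} proved that data in $H^s$ with $s>4$ have a unique local solution in $H^{s-Kt}$, for some large $K$. They noted that their argument does not propagate $C^\infty$ regularity. They also asked whether the regularity of some solution really decreases continuously, and whether local solutions can blow up. We address these three points and find the optimal threshold for $s$.

A \emph{solution} on $[0,T]$ is a function $\theta\in L^\infty([0,T];H^1)$ with bounded velocity that satisfies \eqref{eq} in distributions. The two regularity requirements hold if $\theta\in L^\infty_tH^\sigma$ with $\sigma>2$. A solution is \emph{classical} if also $\theta\in L^\infty([0,T];C^{2+\alpha})$ for some $\alpha>0$. The \emph{lifespan} $T^*=T^*(\theta_0)$ is the supremum of the $T$ for which a classical solution with datum $\theta_0$ exists on $[0,T]$. The loss of regularity is governed by
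\[
\lambda(\theta_0)=\sup\Big\{\sqrt{-\det\nb^2\theta_0(x)}\ :\ \nb\theta_0(x)=0,\ \det\nb^2\theta_0(x)<0\Big\},
\]
with $\lambda(\theta_0)=0$ if there is no such saddle point.

\begin{maintheorem}\label{A}
Let $s>3$, $\theta_0\in H^s(\Omega)$ and $\lambda=\lambda(\theta_0)$.
\begin{enumerate}
\item We have $T^*\ge c_s\|\theta_0\|_{L^2}^{3/s-1}\|\theta_0\|_{H^s}^{-3/s}$. For $T<T^*$, the classical solution $\theta$ is the only solution on $[0,T]$. With $K=C_s\|\theta_0\|_{H^s}$,
\begin{equation}\label{crude}
s-Kt>3\quad\text{and}\quad\|\theta(t)\|_{H^{s-Kt}}\le C_s\|\theta_0\|_{H^s}\qquad\text{for }0\le t\le c_s\|\theta_0\|_{H^s}^{-1}.
\end{equation}
\item For every $T<T^*$ and $\lambda'>\lambda$,
\[
\sup_{0\le t\le T}\|\theta(t)\|_{H^{s\exp(-\lambda't)}}<\infty .
\]
In particular, $\theta_0\in H^\infty$ implies $\theta\in C([0,T^*);H^\infty)$.
\item Let $T<T^*$ and $3<\sigma<se^{-\lambda T}$. If $\theta_0^n\to\theta_0$ in $H^s$, then $T^*(\theta_0^n)>T$ for large $n$, and the corresponding solutions converge to $\theta$ in $C([0,T];H^\sigma)$.
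\end{enumerate}
\end{maintheorem}

Our second result shows that this loss does occur, and that it ends in a breakdown. A property is \emph{generic} if it holds on a countable intersection of dense open sets. Put
\[
s^*(t)=\sup\{\sigma:\theta(t)\in H^\sigma\}.
\]

\begin{maintheorem}\label{B}
Let $s>3$. For generic $\theta_0\in H^s(\Omega)$, we have $\lambda=\lambda(\theta_0)>0$ and the following hold.
\begin{enumerate}
\item $s^*(t)=se^{-\lambda t}$ for all $t\in[0,T^*)$ with $e^{\lambda t}<2$.
\item $\theta(t)\notin C^r$ for all $t\in[0,T^*)$ and $r>(s-1)e^{-\lambda t}$. Consequently
\begin{equation}\label{life}
T^*\le\frac1\lambda\log\frac{s-1}2<\infty .
\end{equation}
\end{enumerate}
\end{maintheorem}

\begin{remark}
If $s\le5$, then by \eqref{life} the first statement covers the whole lifespan. For every $s>3$, Theorems \ref{A} and \ref{B} and the Sobolev embedding give, generically,
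\[
se^{-\lambda t}\le s^*(t)\le1+(s-1)e^{-\lambda t}\qquad(0\le t<T^*).
\]
The bound \eqref{life} is close to sharp. The steady state $\sin x_1\sin x_2$ on $(\R/2\pi\mathbb Z)^2$ has $\lambda=1$. Its generic small $H^s$ perturbations therefore have lifespan between $\log\frac s3-o(1)$ and $\log\frac{s-1}2+o(1)$.
\end{remark}

Finally, the half-line $s>3$ in Theorem \ref{A} cannot be enlarged.

\begin{maintheorem}\label{C}
\begin{enumerate}
\item For generic $\theta_0\in H^3(\Omega)$, there are no $T,K>0$ for which a solution on $[0,T]$ satisfies $\sup_{t\le T}\|\theta(t)\|_{H^{3-Kt}}<\infty$.
\item There is $\sigma_0<3$ with the following property. For all $s<3$ and $\epsilon>0$, there is $\theta_0\in C_c^\infty(\Omega)$ with $\|\theta_0\|_{H^s}<\epsilon$ for which no solution on $[0,\epsilon]$ satisfies $\sup_{t\le\epsilon}\|\theta(t)\|_{H^{\sigma_0}}\le\epsilon^{-1}$.
\end{enumerate}
\end{maintheorem}

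\subsection{Previous works}

\noindent\textbf{Well-posedness.} Ohkitani \cite{Oh} obtained the logarithmic velocity law as a limit of generalized SQG equations, and his computations suggested global regularity. Local solutions with fractional dissipation were constructed in \cite{CCCGW}. Kumar and Martinez \cite{KM} reached the borderline space $H^3$ with a sufficiently strong logarithmic dissipation. For the inviscid equation, the best result known to us is that of \cite{CJNO}, from which we take the idea of absorbing a logarithm into a decreasing exponent. Time-dependent Sobolev exponents were used earlier for SQG fronts by Hunter and Shu \cite{HS}.

\medskip\noindent\textbf{Ill-posedness and loss of regularity.} Chae, Jeong and Oh \cite{CJO} proved norm inflation for \eqref{eq} in each fixed $H^s$, $s>3$, on $\T^2$ and $\T\times\R$, and nonexistence on $\T\times\R$. They identified the mechanism of frequency growth along bicharacteristics, and used wave packets near degenerate shear states. We use the same mechanism at saddle points, where it is strong enough to change the exponent. For the SQG equation, continuous loss of regularity is known in supercritical spaces \cite{CMO}; see \cite{CLM} for ill-posedness of the generalized equations. In Theorem \ref{B} the loss starts from arbitrarily high regularity.

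\medskip\noindent\textbf{Lyapunov exponents and genericity.} A positive top Lyapunov exponent of a steady planar incompressible flow is attained at a hyperbolic stagnation point. This fact is familiar from the spectral theory of the Euler equations; see \cite{SL} and its references. Lemma \ref{metric} combines it with the classical construction of an adapted metric. Baire's theorem has been used to obtain derivative loss for linear equations \cite{GG} and small-scale creation for the Euler equations \cite{AS}.

\subsection{Ideas of the proof}

Let $\gamma(\xi)=\log(10+|\xi|)$ and $v=\nb^\perp\theta$. The linearization of \eqref{eq} and its real principal symbol are
\begin{equation}\label{L}
\cL=\rd_t+u\cdot\nb+v\cdot\nb\Gamma,\qquad p=(u+\gamma(\xi)v)\cdot\xi .
\end{equation}
A wave of frequency $\xi$ follows the flow of $v$, accelerated by the factor $\log|\xi|$. For large $\xi$ this flow looks autonomous, so $\log|\xi|$ grows at most at the rate of its top Lyapunov exponent. That exponent is $\lambda(\theta(t))$, and it is a constant of motion. Thus a frequency $N$ can reach at most about $N^{\exp(\lambda t)}$, which gives Theorem \ref{A}.

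This frequency is reached at a saddle, where $\cL$ is modelled by $\rd_t+\lambda(x_1\rd_1-x_2\rd_2)\Gamma$. A packet of width $N^{-1}$ is stretched to length $N^{\exp(\lambda t)-2}$. It therefore stays near the saddle, with all its $L^2$ mass, while $e^{\lambda t}<2$. Afterwards most of the mass leaves, but the \emph{amplitude at the saddle} persists. We follow this amplitude in the nonlinear equation for arbitrarily long times, and this gives the breakdown.

\subsection{Open problems}

Three questions are not settled here. First, Theorem \ref{B} concerns finite regularity and the loss of $C^{2+\alpha}$ bounds. We do not know whether $C^\infty$ data can blow up, or whether $\nb^2\theta$ becomes unbounded at $T^*$. Second, for $s>5$ and $e^{\lambda t}\ge2$ we determine $s^*(t)$ only up to an error less than $1$. The model above suggests the value $\frac12+(s-1)e^{-\lambda t}$. Third, for data in $H^3$ we exclude a linearly decreasing exponent, but not every continuous one.

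\section{Proofs}

Theorem \ref{A} is proved in \S\ref{s:wp}. Theorems \ref{B} and \ref{C} are deduced in \S\ref{s:baire} from the lower bounds of \S\ref{s:packet}.

\subsection{Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm, $(\nb v)_{ij}=\rd_jv_i$, and $\{f,h\}=\nb^\perp f\cdot\nb h$. Thus \eqref{eq} reads $\rd_t\theta=\{\Gamma\theta,\theta\}$. Functions on $\Omega$ are viewed as functions on $\R^2$, and integrals in $\xi$ are sums in the periodic directions. The Littlewood--Paley projections are $\Delta_j$, $j\ge0$, with symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. We set $\|f\|_{C^r}=\sup_j2^{jr}\|\Delta_jf\|_{L^\infty}$. Throughout, $0<\alpha<1$ and $\beta=\alpha/2$.

The symbol $\gamma$ is the sum of a smooth symbol whose gradient has order $-1$ and a compactly supported symbol with integrable kernel. Hence $u,v\in C^{1+\beta}$ when $\theta\in C^{2+\alpha}$. Also, if $y$ is bounded together with all its derivatives, then $[\Gamma,y]$ is a pseudodifferential operator of order $-1$ plus a smoothing operator.

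We use Bony's paradifferential calculus \cite[Chapters 5--6]{Me}, \cite[\S2.8]{BCD}, which holds equally with periodic variables. Let $S^m_\rho$ be the class of symbols with $\|\rd_\xi^\kappa a(\cdot,\xi)\|_{C^\rho}\le C_\kappa|\xi|^{m-|\kappa|}$ for $|\xi|\ge\frac12$. An operator has order $m$ if it maps $H^\sigma$ to $H^{\sigma-m}$ for all $\sigma$.
\begin{itemize}
\item[(P1)] Let $a\in S^m_\rho$ and $b\in S^{m'}_\rho$. Then $T_a$ has order $m$. If $0<\rho<1$, then $T_aT_b-T_{ab}$ has order $m+m'-\rho$, and $T_a^*-T_{\bar a}$ has order $m-\rho$. If $1<\rho<2$, the same holds with $ab-i\nb_\xi a\cdot\nb_xb$ in place of $ab$ and $\bar a-i\nb_\xi\cdot\nb_x\bar a$ in place of $\bar a$. The bounds depend on finitely many seminorms.
\item[(P2)] For functions $a,h$ and $\rho>0$, $\rho+\mu>0$, the remainder $R(a,h)=ah-T_ah-T_ha$ satisfies $\|R(a,h)\|_{H^{\rho+\mu}}\lesssim\|a\|_{C^\rho}\|h\|_{H^\mu}$. If $\mu<0$, then $T_ha$ obeys the same bound.
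\end{itemize}
For divergence-free $u,v\in C^{1+\beta}$, the symbol $p$ in \eqref{L} lies in $S^{1+\epsilon}_{1+\beta}$ for every $\epsilon>0$. Moreover $\nb_\xi\cdot\nb_xp=\nb\gamma\cdot\nb_x(v\cdot\xi)\in S^0_\beta$. Hence
\begin{equation}\label{sa}
T_p^*-T_p\ \text{ has order }0 .
\end{equation}

\begin{lemma}\label{L2}
We have
\begin{equation}\label{bil}
|\langle\{f,\Gamma h\},h\rangle|\lesssim\|f\|_{C^{2+\alpha}}\|h\|^2,\qquad\|\{\Gamma h,h\}\|\lesssim\|h\|_{C^{2+\alpha}}\|h\| .
\end{equation}
If $\theta$ is a solution on $[0,T]$ and $\vartheta\in L^\infty_t(H^1\cap C^{2+\alpha})$ satisfies $\rd_t\vartheta-\{\Gamma\vartheta,\vartheta\}=E$, then
\begin{equation}\label{stab}
\|\theta-\vartheta\|_{L^\infty_tL^2}\le C\big(\|\theta(0)-\vartheta(0)\|+\|E\|_{L^1_tL^2}\big),
\end{equation}
where $C$ depends only on $\alpha$ and $T\|\vartheta\|_{L^\infty_tC^{2+\alpha}}$.
\end{lemma}

\begin{proof}
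With $v=\nb^\perp f$, write $\{f,\Gamma h\}=iT_{\gamma v\cdot\xi}h+(v-T_v)\cdot\nb\Gamma h$. The first bound follows from \eqref{sa}, and from (P2) with $\rho=1+\alpha$, $\mu=-1-\beta$. Next, $\|\Delta_jh\|_{L^4}^2\lesssim2^{-j(2+\alpha)}\|h\|\|h\|_{C^{2+\alpha}}$. Summing in $j$ bounds $\nb\Gamma h$ and $\nb h$ in $L^4$, and gives the second bound. Finally, $h=\theta-\vartheta$ solves $\rd_th+u\cdot\nb h=-\{\vartheta,\Gamma h\}-E$. Pair this with $h$ and use \eqref{bil} and Gr\"onwall's inequality.
\end{proof}

For the linearization about a classical solution, \eqref{bil} gives
\begin{equation}\label{en}
\Big|\frac12\ddt\|f\|^2-\langle\cL f,f\rangle\Big|\lesssim\|f\|^2 .
\end{equation}

If $f\in L^2\cap C^{2+\alpha}$, then $\nb^2f$ vanishes at infinity, so $\lambda(f)$ is attained when it is positive. On such functions, $\lambda$ is continuous in the $W^{2,\infty}$ norm. Indeed, it is upper semicontinuous by compactness, and lower semicontinuous because nondegenerate critical points persist.

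A classical solution is Lipschitz in time with values in $L^2$, hence continuous with values in $C^{2+\beta}$. Let $\Phi_t$ be the flow of $u$. Since $\Phi_t$ preserves area and $\theta(t)=\theta_0\circ\Phi_t^{-1}$,
\begin{equation}\label{push}
v(t,\Phi_t(x))=\nb\Phi_t(x)\,v(0,x).
\end{equation}
So $\Phi_t$ maps the zeros of $v(0)$ onto those of $v(t)$, and at a zero $\nb v(t,\Phi_t(x))=\nb\Phi_t\,\nb v(0,x)\,(\nb\Phi_t)^{-1}$. As $\det\nb v=\det\nb^2\theta$, we obtain
\begin{equation}\label{cons}
\lambda(\theta(t))=\lambda(\theta_0).
\end{equation}

For a vector field $v$, let $H_v=v\cdot\nb_x-((\nb v)^\top\xi)\cdot\nb_\xi$.

\begin{lemma}\label{metric}
Let $f\in L^2\cap C^{2+\alpha}$, $v=\nb^\perp f$ and $\lambda_2>\lambda(f)$. There is a quadratic form $g(x,\xi)\simeq|\xi|^2$, whose coefficients have bounded derivatives of all orders, such that $H_{\tilde v}g\le2\lambda_2g$ for all $\tilde v$ sufficiently close to $v$ in $W^{1,\infty}$.
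\end{lemma}

\begin{proof}
Let $\Psi_\tau$ be the flow of $v$, and fix $\lambda_1\in(\lambda(f),\lambda_2)$. At a zero of $v$ we have $\nb\Psi_\tau=e^{\tau\nb v}$ with $\nb v$ traceless, so $|\nb\Psi_\tau|\le(1+C\tau)e^{\lambda(f)\tau}$. Fix $\tau_0$ large, and put $\Psi=\Psi_{\tau_0}$ and $q=e^{\lambda_1\tau_0}$. Then $\mathcal K=\{x:|\nb\Psi(x)|\ge q\}$ contains no zero of $v$. It is compact because $\nb v$ vanishes at infinity.

For $x\in\mathcal K$, let $E(x)$ be the matrix with columns $v$ and $v^\perp/|v|^2$. It has determinant one and is bounded on $\mathcal K$. If $x,\Psi^nx\in\mathcal K$, then $E(\Psi^nx)^{-1}\nb\Psi^n(x)E(x)$ fixes the first basis vector and has determinant one. It thus equals $\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$, and $\kappa$ is additive along orbits. Between consecutive visits to $\mathcal K$ that are $n$ steps apart, the chain rule gives $|\kappa|\lesssim q^n$. Cutting an arbitrary orbit segment at its visits to $\mathcal K$, we find $\|\nb\Psi^n\|_{L^\infty}\lesssim nq^n$. Hence $\|\nb\Psi_{\tau_1}\|_{L^\infty}\le\frac12e^{\lambda_2\tau_1}$ for some $\tau_1>0$.

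Let $v_\eta$ be the mollification of $v$ at scale $\eta$, with flow $\Psi^\eta$, and set
\[
g(x,\xi)=\int_0^{\tau_1}e^{-2\lambda_2\tau}\big|\nb\Psi^\eta_\tau(x)^{-\top}\xi\big|^2\,\mathrm d\tau .
\]
A $2\times2$ matrix of determinant one has the same norm as its inverse. So, for small $\eta$,
\[
H_{v_\eta}g-2\lambda_2g=e^{-2\lambda_2\tau_1}\big|(\nb\Psi^\eta_{\tau_1})^{-\top}\xi\big|^2-|\xi|^2\le-\tfrac12|\xi|^2 .
\]
Uniformly in $\eta$, we have $g\simeq|\xi|^2$, $|\nb_xg|\lesssim\eta^{\alpha-1}|\xi|^2$, $|v-v_\eta|\lesssim\eta$ and $|\nb(v-v_\eta)|\lesssim\eta^\alpha$. Hence $|(H_v-H_{v_\eta})g|\lesssim\eta^\alpha|\xi|^2$. Fixing $\eta$ small gives $H_vg\le2\lambda_2g-\frac14|\xi|^2$, which proves the lemma.
\end{proof}

\subsection{Well-posedness with the sharp loss}\label{s:wp}

\begin{proposition}\label{lin}
Let $\bar\theta$ be a classical solution on $[0,T]$ and let $\lambda'>\lambda(\bar\theta_0)$. There is $\epsilon_0>0$ such that the following holds. Let $\theta\in L^\infty_tC^{2+\alpha}$ be a classical solution on $I=[0,T']\subset[0,T]$ with $\|\theta-\bar\theta\|_{L^\infty(I;W^{2,\infty})}\le\epsilon_0$, and let $p$ be its symbol \eqref{L}. Let $\cR(t)$ be operators bounded on each $H^\sigma$, $\sigma\ge0$, uniformly in $t$. Then every solution $f\in L^\infty(I;H^1)$ of
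\begin{equation}\label{para}
\rd_tf+iT_pf=\cR f
\end{equation}
satisfies, for $s>0$ and $t_0,t\in I$,
\begin{equation}\label{lose}
\|f(t)\|_{H^{s\exp(-\lambda'|t-t_0|)}}\le C\|f(t_0)\|_{H^s}.
\end{equation}
Here $C$ depends only on $\bar\theta,T,\lambda',s,\alpha$, $\|\theta\|_{L^\infty_tC^{2+\alpha}}$ and the bounds for $\cR$. If $f(t_0)\in H^\infty$ is prescribed, such a solution exists.
\end{proposition}

\begin{proof}
The symmetry $(t,\theta)\mapsto(-t,-\theta)$ reduces us to $t\ge t_0$. Fix $\lambda_2\in(\lambda(\bar\theta_0),\lambda')$. By \eqref{cons}, Lemma \ref{metric} and compactness, we can choose $\epsilon_0$ and a finite partition of $[0,T]$ such that, on each subinterval, $H_{v(t)}g\le2\lambda_2g$ for one time-independent form $g$.

First add $\nu\Delta f$, $0<\nu\le1$, to the right side of \eqref{para}, and replace the datum by $e^{\nu\Delta}f(t_0)$. Since $T_p$ has order less than $2$, Duhamel's formula gives a solution $f^\nu\in C_tH^\infty$. We estimate it on one subinterval, dropping the superscript. Put
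\[
\sigma=se^{-\lambda'(t-t_0)},\qquad w=(1+g)^{\sigma/2},\qquad F=T_wf .
\]
By (P1) applied to $T_{1/w}T_w$, and interpolation, $\|F\|+\|f\|\simeq\|f\|_{H^\sigma}$. Also by (P1), $i[T_p,T_w]$ is, up to an operator of order $\sigma$, the paradifferential operator with symbol
\[
\nb_\xi p\cdot\nb_xw-\nb_xp\cdot\nb_\xi w=\gamma H_vw+H_uw+(v\cdot\xi)\nb\gamma\cdot\nb_xw .
\]
The last two terms lie in $S^\sigma_\beta$. Since $\frac12\log(1+g)-\gamma\in S^0_\beta$, we have, modulo $S^\sigma_\beta$,
\[
\rd_tw+\gamma H_vw=-cw,\qquad c=\sigma\gamma\Big(\lambda'-\frac{H_vg}{2(1+g)}\Big)\ge\sigma(\lambda'-\lambda_2)\gamma .
\]
Thus $\sqrt c\in S^\epsilon_\beta$ for every $\epsilon>0$, and $T_{cw}-T_{\sqrt c}^*T_{\sqrt c}T_w$ has order $\sigma$. Altogether,
\[
\rd_tF+iT_pF+T_{\sqrt c}^*T_{\sqrt c}F=\nu\Delta F-2\nu\nb\cdot T_{\nb_xw}f+O_{L^2}(\|f\|_{H^\sigma}).
\]
Pair with $F$, use \eqref{sa}, and absorb the second viscous term into the first. This gives $\ddt\|F\|^2\lesssim\|f\|_{H^\sigma}^2$. Similarly $\ddt\|f\|^2\lesssim\|f\|^2$. Gr\"onwall's inequality on the successive subintervals proves \eqref{lose} for $f^\nu$, uniformly in $\nu$.

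For smooth data, a weak limit of $f^\nu$ solves \eqref{para}. If $f\in L^\infty_tH^1$ is a given solution, then
\[
\ddt\|f^\nu-f\|^2\le C\|f^\nu-f\|^2+\nu\|\nb f\|^2 .
\]
So $f^\nu\to f$ in $L^\infty_tL^2$, and $f$ inherits \eqref{lose}.
\end{proof}

We apply this in three cases. By (P2), $f=\theta$ solves \eqref{para} with $\cR f=R(\nb^\perp\Gamma\theta,\nb f)$, whose bounds depend only on $\|\theta\|_{C^{2+\alpha}}$. If $\theta$ is smooth, (P2) also puts $\cL f=0$ in the form \eqref{para}. The same is then true of the adjoint equation $\rd_tf+u\cdot\nb f+\Gamma(v\cdot\nb f)=0$, since $[\Gamma,v\cdot\nb]$ has order $0$.

\begin{proof}[Proof of Theorem \ref{A}]
(1) Uniqueness follows from \eqref{stab}. For existence, let $\Pi$ project onto $|\xi|\le n$, and solve $\rd_t\theta=\Pi\{\Gamma\theta,\theta\}$ with datum $\Pi\theta_0$. This ordinary differential equation in $\Pi L^2$ conserves $\|\theta\|$, so its solution is global. Fix $k\ge1$, and put $w=e+|\xi|/k$ and $m=w^{2\sigma}$ with $3<\sigma\le s$. Up to a constant, $\langle\{\Gamma\theta,\theta\},m(D)\theta\rangle$ equals
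\[
\int_{\eta_1+\eta_2+\eta_3=0}(\eta_1^\perp\cdot\eta_2)\,\gamma_1m_3\,\hat\theta(\eta_1)\hat\theta(\eta_2)\hat\theta(\eta_3),
\]
where a subscript $i$ on a symbol means evaluation at $\eta_i$. The factor $\eta_1^\perp\cdot\eta_2$ changes sign under each transposition of the three frequencies. We may therefore replace $\gamma_1m_3$ by its antisymmetrization, which is a constant multiple of
\[
\mathcal D=(\gamma_2-\gamma_1)(m_3-m_2)-(\gamma_3-\gamma_2)(m_2-m_1),
\]
and assume that $r_i=|\eta_i|$ satisfy $r_1\le r_2\le r_3\le r_1+r_2$. Then
\[
m_3-m_2\lesssim_s\frac{r_1}{r_2}m_2,\qquad\gamma_3-\gamma_2\le\frac{r_1}{r_2},\qquad\gamma_2-\gamma_1\le\log\frac{r_2}{r_1}\le\log w_2+\log_+\frac k{r_1}.
\]
Using $r_1^2\log_+(k/r_1)\le k^2$, we get
\[
|\eta_1^\perp\cdot\eta_2|\,|\mathcal D|\lesssim_sk^2w_1^2\,(m_2\log w_2)^{\frac12}(m_3\log w_3)^{\frac12}.
\]
For $\sigma\ge s_1:=\frac{s+3}2$, Cauchy--Schwarz gives $\|w^2\hat\theta\|_{L^1}\lesssim_sk\|w^\sigma\hat\theta\|$. By Young's inequality, for $\sigma=\sigma(t)\in[s_1,s]$,
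\[
\frac12\ddt\|w^\sigma\hat\theta\|^2\le\big(\dot\sigma+C_sk^3\|w^\sigma\hat\theta\|\big)\int w^{2\sigma}\log w\,|\hat\theta|^2\,\mathrm d\xi .
\]
Let $E_k=k^3\|w^s\hat\theta_0\|$ and $\sigma=s-2C_sE_kt$. Then $\|w^\sigma\hat\theta\|$ is nonincreasing until $\sigma=s_1$, that is, for a time $c_s/E_k$. The approximations are thus bounded in $L^\infty_tH^{s_1}$, and their time derivatives in $L^\infty_tL^2$. By local compactness, a subsequence converges to a solution with the same bounds. It is classical because $s_1>3$.

Taking $k=1$ gives \eqref{crude}. Taking $k=(\|\theta_0\|_{H^s}/\|\theta_0\|)^{1/s}$ gives $E_k\lesssim_s\|\theta_0\|^{1-3/s}\|\theta_0\|_{H^s}^{3/s}$, and hence the bound for $T^*$.

(2) Apply Proposition \ref{lin} with $f=\theta=\bar\theta$.

(3) Choose $\lambda'>\lambda$ with $\sigma<\sigma':=se^{-\lambda'T}$. For large $n$ we have $\lambda(\theta_0^n)<\lambda'$. So, by (2), $\theta^n$ is continuous in $H^\sigma$ on $[0,T]\cap[0,T^*(\theta_0^n))$. As long as $\|\theta^n-\theta\|_{H^\sigma}$ stays below a fixed small constant, Proposition \ref{lin} bounds $\theta^n$ in $H^{\sigma'}$ uniformly in $n$. Interpolation with \eqref{stab} then gives $\|\theta^n-\theta\|_{H^\sigma}=o(1)$. Since (1) continues $\theta^n$ while its $H^\sigma$ norm is bounded, a continuity argument finishes the proof.
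\end{proof}

\subsection{Wave packets at a saddle point}\label{s:packet}

In this subsection, $\bar\theta$ is a classical solution on $[0,T]$ with $\bar\theta_0\in H^\infty$, so it is smooth. We assume $\lambda=\lambda(\bar\theta_0)>0$, attained at $x_0$. Fix $\varphi\in C_c^\infty(\R^2)$ equal to $1$ near the origin. For $a>3$ and large $N$, put
\[
\varphi_N(x)=N\varphi(N(x-x_0)),\qquad\theta_0^N=\bar\theta_0+N^{-a}\varphi_N,\qquad M=M(t)=N^{\exp(\lambda t)} .
\]
Note that $\|\varphi_N\|_{H^k}\lesssim N^k$ for $k\ge0$. We write $Y\lessapprox Z$ if $Y\le C_\epsilon N^\epsilon Z$ for every $\epsilon>0$. All estimates are uniform in $t\in[0,T]$.

The data $\bar\theta_0$ and $\theta_0^N$ have the same gradient and Hessian at $x_0$. For a classical solution with either datum, set
\[
X(t)=\Phi_t(x_0),\qquad A=\nb v(t,X),\qquad B=\nb u(t,X),\qquad G=\nb\Phi_t(x_0)P,
\]
where the fixed matrix $P$ satisfies $P^{-1}A(0)P=\operatorname{diag}(\lambda,-\lambda)$. By \eqref{push},
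\begin{equation}\label{G}
v(t,X)=0,\qquad\dot G=BG,\qquad A=G\operatorname{diag}(\lambda,-\lambda)G^{-1}.
\end{equation}

Suppose that a family $f=f_N$ satisfies $\|f(t)\|_{H^{k\exp(-\lambda't)}}\lesssim N^k$ for all $k>0$ and $\lambda'>\lambda$. Then
\begin{equation}\label{tail}
\|\one_{|D|\ge M^{1+\delta}}f(t)\|_{H^m}=O(N^{-\infty})\qquad\text{for all }\delta>0,\ m\ge0 .
\end{equation}
Indeed, for large $k$ the left side is at most $CM^{(1+\delta)m}N^{k(1-(1+\delta)\exp((\lambda-\lambda')t))}$, and we may choose $\lambda'$ with $(1+\delta)e^{(\lambda-\lambda')T}>1$.

\begin{lemma}\label{packet}
Suppose $e^{\lambda T}<2$. Let $\phi$ solve $\cL\phi=0$, $\phi(0)=\varphi_N$, where $\cL$ is the linearization about $\bar\theta$. Then $\|\phi\|\lesssim1$ and, for some $c>0$,
\begin{equation}\label{mass}
\|\one_{|D|\ge cM}\phi\|\gtrapprox1 .
\end{equation}
If $e^{\lambda T}\le\frac32$, then also $\|\phi\|_{C^r}\lessapprox M^{r+\frac12}N^{\frac12}$ for $r>0$.
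\end{lemma}

\begin{proof}
\emph{Step 1: frequency bounds.} By \eqref{en}, $\|\phi\|\lesssim1$. By Proposition \ref{lin}, $\phi$ satisfies \eqref{tail}. Apply \eqref{lose} with $s=1$ to the adjoint equation, backward from time $t$. By duality, $\|\phi(t)\|_{H^{-1}}\lesssim\|\varphi_N\|_{H^{-\exp(-\lambda't)}}$ for all $\lambda'>\lambda$. Since $|\hat\varphi_N|\lesssim N^{-1}$ and $e^{\lambda t}+e^{-\lambda t}\ge2$, it follows that
\begin{equation}\label{neg}
\|\phi(t)\|_{H^{-1}}\lessapprox N^{-\exp(-\lambda t)}\le MN^{-2}.
\end{equation}

\emph{Step 2: localization in space.} Let $d=\min\{1,\operatorname{dist}(x,X(t))\}$. We claim that
\begin{equation}\label{loc}
\|d\,\phi\|\lessapprox MN^{-2}.
\end{equation}
Fix $\lambda'>\lambda$. Put $z=P^{-1}(x-x_0)$ and $r=|z|$. For small $\rho$ and $r\le2\rho$, we have $|v(0)\cdot\nb z|\le(\lambda+C\rho)r$. Take a smooth $\kappa(r)\in[0,1]$, equal to $1$ near $0$ and to $0$ for $r\ge\rho$, with $|r\kappa'|\le\rho$. Take a smooth $\omega(r)$, equal to $r$ for $r\le\rho$ and constant for $r\ge2\rho$, with $0\le r\omega'\le\omega$. Define
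\[
y_0=(\kappa z,(1-\kappa)\omega)\in\R^3,
\]
extended to $\Omega$ as a constant. For $r\le\rho$ we have $|y_0|\ge r/\sqrt2$ and $|v(0)\cdot\nb y_0|\le(\lambda+C\rho)(|y_0|+\sqrt2\rho r)$. For $r\ge\rho$ we have $|v(0)\cdot\nb y_0|\le(\lambda+C\rho)|y_0|$. Fix $\rho$ small. By \eqref{push}, the function $y=y_0\circ\Phi_t^{-1}$ satisfies
\[
(\rd_t+u\cdot\nb)y=0,\qquad|v\cdot\nb y|\le\lambda'|y|,\qquad|v|\lesssim d\simeq|y| .
\]
The function $F=y\phi$ satisfies \eqref{tail}, and
\[
\cL F=(v\cdot\nb y)\Gamma\phi+v\cdot\nb[\Gamma,y]\phi .
\]
The first term has norm at most $\lambda'\|y\Gamma\phi\|\le\lambda'\|\Gamma F\|+C\|\phi\|_{H^{-1}}$. In the second, $Z_j=\rd_j[\Gamma,y]$ has order $0$ and $[v_j,Z_j]$ has order $-1$. Its norm is thus $\lesssim\|v\phi\|+\|\phi\|_{H^{-1}}\lesssim\|F\|+\|\phi\|_{H^{-1}}$. By \eqref{en} and \eqref{tail},
\[
\ddt\|F\|\le\big(\lambda'(1+\delta)\log M+C\big)\|F\|+C\|\phi\|_{H^{-1}}+O(N^{-\infty}).
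\]
We have $\dot M=\lambda M\log M$ and $\|F(0)\|\lesssim N^{-1}$. Apply Gr\"onwall's inequality to $\|F\|/M$, using \eqref{neg}. Since $\lambda'-\lambda$ and $\delta$ are arbitrarily small, \eqref{loc} follows.

\emph{Step 3: growth.} Let $G_1,G_2$ be the columns of $G$, and let $f_i=G_i\cdot\nb\phi$. By \eqref{G},
\[
\cL f_1=-\lambda\Gamma f_1+E_1,\qquad\cL f_2=\lambda\Gamma f_2+E_2,\qquad E_i=(B-\nb u)G_i\cdot\nb\phi+(A-\nb v)G_i\cdot\nb\Gamma\phi .
\]
Here $|E_i|\lesssim|y|(|\nb\phi|+|\nb\Gamma\phi|)$. Commuting $y$ inside and using \eqref{tail} and \eqref{loc}, we get
\[
\|E_i\|\lessapprox M\|F\|+1\lessapprox M^2N^{-2}.
\]
In particular $\|E_i\|=o(M)$, because $e^{\lambda T}<2$. Jensen's inequality, for the probability measure proportional to $|\hat f_2|^2$, gives
\[
\frac{\langle\Gamma f_2,f_2\rangle}{\|f_2\|^2}\ge\log\frac{\|f_2\|}{\|(10+|D|)^{-1}f_2\|}\ge\log\|f_2\|-C .
\]
So, as long as $\|f_2\|\ge\|E_2\|$, \eqref{en} yields $\ddt\log\|f_2\|\ge\lambda\log\|f_2\|-C$. As $\|f_2(0)\|\simeq N$, this gives $\|f_2\|\gtrsim M$. By continuity, that bound holds on all of $[0,T]$. For small $c$, the frequencies below $cM$ contribute at most half of $\|f_2\|$, and those above $M^{1+\delta}$ are negligible. This proves \eqref{mass}.

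Finally, suppose $e^{\lambda T}\le\frac32$. Then $\|E_1\|\lessapprox N$, and since $\Gamma\ge0$, \eqref{en} gives $\|f_1\|\lessapprox N$. For $R=M^{1+\delta}$, Cauchy--Schwarz yields
\[
\int_{|\xi|\le R}|\hat\phi|\lesssim\Big(\int_{|\xi|\le R}\frac{\mathrm d\xi}{(N+|G_1\cdot\xi|)^2}\Big)^{\frac12}\big(N\|\phi\|+\|f_1\|\big)\lessapprox(RN)^{\frac12}.
\]
Together with \eqref{tail}, this gives the $C^r$ bound.
\end{proof}

\begin{proposition}\label{sob}
Let $\theta^N$ be solutions on $[0,T]$ with data $\theta_0^N$, and let $\mu=e^{\lambda T}$. Assume either
\begin{enumerate}
\item[(i)] $\mu<2$, and the $\theta^N$ are bounded in $L^\infty_tC^{2+\alpha}$; or
\item[(ii)] $\mu\le\frac32$ and $a>\frac52\mu+\frac12$.
\end{enumerate}
Then $\|\theta^N(t)\|_{H^\sigma}\gtrapprox N^{-a}M^\sigma$, uniformly for $\sigma\ge0$ in bounded sets.
\end{proposition}

\begin{proof}
By \eqref{mass} and the smoothness of $\bar\theta$, it suffices to find $c'>0$ with
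\begin{equation}\label{approx}
\|\theta^N-\bar\theta-N^{-a}\phi\|\lesssim N^{-a-c'}.
\end{equation}
In case (i), put $h=\theta^N-\bar\theta$. Then $\|h\|\lesssim N^{-a}$ by \eqref{stab}, and $\|h\|_{C^{2+\beta}}\lesssim N^{-c'}$ by interpolation. Hence $\cL h=\{\Gamma h,h\}$ has norm $O(N^{-a-c'})$ by \eqref{bil}, and \eqref{en} gives \eqref{approx}.

In case (ii), put $h=N^{-a}\phi$. Lemma \ref{packet} gives $\|h\|_{C^{2+\alpha}}\lesssim N^{-c'}$ for small $\alpha$ and $c'$. The function $\vartheta=\bar\theta+h$ solves \eqref{eq} up to the error $-\{\Gamma h,h\}$, which has norm $O(N^{-a-c'})$. Now \eqref{stab} gives \eqref{approx}.
\end{proof}

The next result has no restriction on $T$.

\begin{proposition}\label{hol}
Let $\theta^N$ be solutions on $[0,T]$ with data $\theta_0^N$, bounded in $L^\infty_tC^{2+\alpha}$. Then
\[
\|\theta^N(t)\|_{C^r}\gtrapprox N^{1-a}M^r,
\]
uniformly for $r$ in compact subsets of $(0,\infty)$.
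\end{proposition}

\begin{proof}
We write $\theta=\theta^N$, and $u,v,X,A,B,G$ now refer to this solution. The matrices $A,B,G^{\pm1}$ are bounded uniformly in $N$. By \eqref{stab} and interpolation, $\theta^N\to\bar\theta$ in $L^\infty_tW^{2,\infty}$. So Proposition \ref{lin} shows that $\theta$ satisfies \eqref{tail}.

Translate $X(t)$ to the origin and let $\tilde u=u-u(t,0)$. In this frame $\rd_t\theta=\tilde u\cdot v^\perp$. Expanding $\tilde u$ about $Bx$ and $v$ about $Ax$, we obtain
\begin{equation}\label{frame}
\rd_t\theta+Bx\cdot\nb\theta+Ax\cdot\nb\Gamma\theta=\cN+(\text{a polynomial in }x),\qquad\cN=(\tilde u-Bx)\cdot(v-Ax)^\perp .
\end{equation}
We measure the highest frequencies near the saddle by
\[
Q(\delta)=\sup\Big\{\frac{|\Delta_ju(t,x)|+|\Delta_jv(t,x)|}{j2^j}\ :\ t\in[0,T],\ 2^j\ge M(t)^{1-\delta},\ |x|\le M(t)^{\delta-1}\Big\}.
\]
Clearly $Q(\delta)\lesssim1$. Let $\delta>0$ be so small that $\delta':=3e^{\lambda T}\delta\le\beta/10$.

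\emph{Step 1: test symbols.} Fix $t_1\in[0,T]$ and write $M_1=M(t_1)$. Call $h(\xi)$ \emph{admissible} if it vanishes for $|\xi|<\frac12M_1^{1-\delta}$ and $|\nb^kh|\le C_kM_1^{-k(1-\delta)}$ for all $k\ge0$. The constants below depend on $h$ only through the $C_k$. Let $\tilde h(t,\xi)$ equal $h$ at $t=t_1$ and be constant along the curves $\dot\xi=-(B+\gamma(\xi)A)^\top\xi$. For $t\le t_1$, set
\[
b(t,\xi)=\tilde h(t,\xi)\,\chi(|\xi|/M(t)^{1+\delta}),
\]
where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{G}, in the variable $\zeta=G^\top\xi$ these curves satisfy
\begin{equation}\label{char}
\dot\zeta=Y(t,\zeta):=\lambda\gamma(G^{-\top}\zeta)\,(-\zeta_1,\zeta_2).
\end{equation}
For $|\zeta|\ge1$ we have
\[
\gamma(G^{-\top}\zeta)=\log|\zeta|+O(1),\qquad|\nb Y|\le\lambda\log|\zeta|+C,\qquad|\nb^kY|\lesssim|\zeta|^{1-k}\quad(k\ge2),
\]
where $|\nb Y|$ is the operator norm. In particular, $\log_+|\zeta(t'')|\le e^{\lambda(t''-t')}\log_+|\zeta(t')|+C$ for $t'\le t''$. A curve that meets the support of $b$ at time $t$ therefore satisfies
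\begin{equation}\label{supp}
M(t')^{1-\delta}\lesssim|\zeta(t')|\lesssim M(t')^{1+\delta}\qquad(t\le t'\le t_1).
\end{equation}
The upper bound comes from the cutoff at time $t$, and the lower bound from the support of $h$ at time $t_1$.

Put $m=M^{1+\delta}M_1^{-2\delta}$. Then $m(t_1)=M_1^{1-\delta}$, $\dot m=(1+\delta)\lambda m\log M$, and $m\lesssim|\zeta|$ along such a curve. Let $n_k=m^k|\nb_\zeta^k\tilde h|$, evaluated along the curve. Differentiating $\rd_t\tilde h+Y\cdot\nb_\zeta\tilde h=0$ and using \eqref{supp}, we get
\[
-\dot n_k\le k\big(|\nb Y|-(1+\delta)\lambda\log M\big)n_k+C\sum_{1\le j<k}\Big(\frac m{|\zeta|}\Big)^{k-j}n_j\le C\sum_{j\le k}n_j .
\]
Integrating backward from $t_1$ gives $n_k\lesssim1$. Hence $|\nb^kb|\lesssim m^{-k}$, and the kernel $\check b$ of $b(t,D)$ satisfies
\[
|\check b(x)|\lesssim_kM^{2+2\delta}(1+m|x|)^{-k},\qquad\|\check b\|_{L^1}\lesssim M_1^{4\delta}\le M^{2\delta'} .
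\]
Since $m\ge M^{1-2\delta'/3}$, the region $|x|\ge M^{\delta'-1}$ contributes $O(N^{-\infty})$ to $\int(1+|x|)^2|\check b|\,\mathrm dx$.

\emph{Step 2: the amplitude is transported.} The operator $b(t,D)$ annihilates polynomials, and $b(D)(x_kf)(0)=-i(\rd_kb)(D)f(0)$. So \eqref{frame} gives
\[
\ddt\big[b(t,D)\theta(t,0)\big]=\big(\rd_tb-(B+\gamma A)^\top\xi\cdot\nb b\big)(D)\theta(t,0)+b(t,D)\cN(t,0).
\]
The first symbol on the right is $O(\log N)$ and is supported in $|\xi|\ge M^{1+\delta}$. By \eqref{tail}, the first term is $O(N^{-\infty})$.

For the second, let $u_>$ and $v_>$ be the sums of $\Delta_ju$ and $\Delta_jv$ over $2^j\ge M^{1-\delta'}$. Then
\[
\cN=(\tilde u-u_>-Bx)\cdot(v-v_>-Ax)^\perp+u_>\cdot(v-Ax)^\perp+(\tilde u-u_>-Bx)\cdot v_>^\perp .
\]
The first product has spectrum in $|\xi|\lesssim M^{1-\delta'}$, so by \eqref{supp} it is annihilated by $b(t,D)$. On $|x|\le M^{\delta'-1}$, the $C^{1+\beta}$ bounds give
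\[
|v-Ax|+|\tilde u-u_>-Bx|\lesssim M^{(\delta'-1)(1+\beta)} .
\]
On the same ball, the definition of $Q$ (for $2^j\le4M^{1+\delta}$) and \eqref{tail} (for larger $j$) give
\[
|u_>|+|v_>|\lesssim M^{1+\delta'}Q(\delta')+O(N^{-\infty}).
\]
Outside the ball all factors grow at most linearly. The kernel bounds now yield
\[
|b(t,D)\cN(t,0)|\lesssim M^{5\delta'-\beta}Q(\delta')+O(N^{-\infty}).
\]
We integrate in time. At $t=t_1$, \eqref{tail} allows us to remove the cutoff. At $t=0$, the smooth function $\bar\theta_0$ contributes $O(N^{-\infty})$. With $\varphi_N$ now centred at the origin, we conclude that
\begin{equation}\label{amp}
h(D)\theta(t_1,0)=N^{-a}b(0,D)\varphi_N(0)+O\big(N^{-\beta/2}Q(\delta')\big)+O(N^{-\infty}).
\end{equation}

\emph{Step 3: an upper bound.} We have $|b(0,D)\varphi_N(0)|\lesssim\|\hat\varphi_N\|_{L^1}\lesssim N$. For $j$ and $x$ as in the definition of $Q(\delta)$ at time $t_1$, each component of $(j2^j)^{-1}\Delta_ju(t_1,x)$ and of $(j2^j)^{-1}\Delta_jv(t_1,x)$ equals $h(D)\theta(t_1,0)$ for an admissible $h$, with uniform constants. Thus \eqref{amp} implies
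\[
Q(\delta)\lesssim N^{1-a}+N^{-\beta/2}Q(3e^{\lambda T}\delta).
\]
Iterate this $\lceil2a/\beta\rceil$ times and use $Q\lesssim1$. We obtain $Q(\delta)\lesssim N^{1-a}$ for all sufficiently small $\delta$. For such $\delta$, made smaller if necessary, the errors in \eqref{amp} are $o(N^{1-a})$.

\emph{Step 4: the lower bound.} Take $h=1-\chi(|\xi|/M_1^{1-\delta})$. Consider a curve \eqref{char} with $|\xi|\le N^{1+\delta}$ and $|\zeta_2|\ge N^{1-\delta/2}$ at time $0$. Since $\ddt\log|\zeta_2|\ge\lambda\log|\zeta_2|-C$, it satisfies $|\zeta_2(t_1)|\gtrsim M_1^{1-\delta/2}$. So $b(0,\xi)=1$ for such $\xi$. The remaining frequencies contribute $o(N)$ to $\|\hat\varphi_N\|_{L^1}$. Hence $b(0,D)\varphi_N(0)=(1+o(1))N$, and \eqref{amp} gives
\[
N^{1-a}\lesssim|h(D)\theta(t_1,0)|\lesssim M_1^{-(1-\delta)r}\|\theta(t_1)\|_{C^r}.
\]
As $\delta$ is arbitrarily small, the proof is complete.
\end{proof}

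\subsection{Generic loss, breakdown and nonexistence}\label{s:baire}

\begin{proof}[Proof of Theorem \ref{B}]
The set $\{\lambda>0\}$ is open in $H^s$. It is also dense. On $\T^2$, Morse functions are dense, and they have saddles because the Euler characteristic is zero. On the other domains, add to a compactly supported function a small bump with a saddle, away from its support.

For an integer $n\ge2$ and a rational $T>0$, let $\mathcal F_{n,T}$ be the set of $\theta_0\in H^s$ that have a solution on $[0,T]$ with $\|\theta\|_{L^\infty_tC^{2+1/n}}\le n$, and for which some $t\in[0,T]$ satisfies one of the following, where $\lambda=\lambda(\theta_0)$:
\begin{align}
&\|\theta(t)\|_{C^{(s-1)\exp(-\lambda t)+1/n}}\le n;\label{F1}\\
&e^{\lambda t}\le2-\tfrac1n\quad\text{and}\quad\|\theta(t)\|_{H^{s\exp(-\lambda t)+1/n}}\le n.\label{F2}
\end{align}

This set is closed. Indeed, for a convergent sequence of data in it, the solutions converge in $C([0,T];L^2)$ by \eqref{stab}. They are bounded in $L^\infty_tH^1$, being transported by uniformly Lipschitz velocities. So the limit is a solution with the same H\"older bound. Along a subsequence the times $t$ converge, and \eqref{F1} or \eqref{F2} passes to the limit by continuity of $\lambda$ and lower semicontinuity of the norms.

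Suppose that $\mathcal F_{n,T}$ has an interior point. Then it has an interior point $\bar\theta_0\in H^\infty$ with $\lambda=\lambda(\bar\theta_0)>0$. Take $a=s+\frac1{4n}$. Since $\theta_0^N\to\bar\theta_0$ in $H^s$, we have $\theta_0^N\in\mathcal F_{n,T}$ for large $N$, and $\lambda(\theta_0^N)\to\lambda$. Thus, for large $N$ and some $t=t_N$, either
\[
\|\theta^N(t)\|_{C^{(a-1)\exp(-\lambda t)+1/(2n)}}\le n,
\]
or
\[
e^{\lambda t}\le2-\tfrac1{2n}\quad\text{and}\quad\|\theta^N(t)\|_{H^{a\exp(-\lambda t)+1/(2n)}}\le n .
\]
By Proposition \ref{hol}, the first norm is $\gtrapprox N^{1/(2n)}$. The same is true of the second, by Proposition \ref{sob}(i) applied on the part of $[0,T]$ where $e^{\lambda t}\le2-\frac1{2n}$. This is a contradiction, so $\mathcal F_{n,T}$ is nowhere dense.

A generic $\theta_0$ therefore has $\lambda>0$ and lies in no $\mathcal F_{n,T}$. Let $t<T^*$, and choose a rational $T\in(t,T^*)$. The failure of \eqref{F1} for all large $n$ gives $\theta(t)\notin C^r$ for $r>(s-1)e^{-\lambda t}$. Since $\theta(t)\in C^{2+\alpha}$ for some $\alpha>0$, this forces $(s-1)e^{-\lambda t}>2$, which proves \eqref{life}. If $e^{\lambda t}<2$, the failure of \eqref{F2} gives $s^*(t)\le se^{-\lambda t}$. The reverse inequality is Theorem \ref{A}(2).
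\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\bar\theta$ be as in \S\ref{s:packet}, and suppose that
\begin{equation}\label{gap}
\mu=e^{\lambda T}\le\frac32,\qquad\sigma>\frac52+\frac1{2\mu}.
\end{equation}
Choose $a$ with $\frac52\mu+\frac12<a<\sigma\mu$. Then $a>3$, so $\theta_0^N\to\bar\theta_0$ in $H^3$. By Proposition \ref{sob}(ii), any solutions on $[0,T]$ with these data satisfy
\begin{equation}\label{infl}
\|\theta^N(T)\|_{H^\sigma}\to\infty .
\end{equation}
We also use the function $\psi=x_1x_2\varphi(x)$, which has $\lambda(\psi)\ge1$.

(1) Let $\mathcal F_n$ be the set of data in $H^3$ that have a solution with $\|\theta(t)\|_{H^{3-nt}}\le n$ for $0\le t\le\frac1{2n}$. It suffices to show that each $\mathcal F_n$ is nowhere dense. Such solutions are bounded in $L^\infty_tH^{5/2}$ and uniformly Lipschitz in time with values in $L^2$. Local compactness then shows that $\mathcal F_n$ is closed.

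Smooth data with $\lambda>2n$ are dense in $H^3$. To see this, take $f\in C_c^\infty(\Omega)$, place the origin at one of its critical points, and add
\[
\frac Lk\sum_{j=k+1}^{2k}2^{-2j}\psi(2^jx).
\]
This equals $Lx_1x_2$ near the origin, so it makes $\lambda>2n$ when $L$ is large. The third derivatives of the summands are bounded in $L^2$ and supported in annuli with bounded overlap. So the added function has $H^3$ norm $O(Lk^{-1/2})$, which tends to zero as $k\to\infty$.

If $\mathcal F_n$ had an interior point, it would therefore have a smooth one, $\bar\theta_0$, with $\lambda>2n$. For small $T<\min\{T^*(\bar\theta_0),\frac1{2n}\}$, condition \eqref{gap} holds with $\sigma=3-nT$. Then \eqref{infl} contradicts $\theta_0^N\in\mathcal F_n$.

(2) Take $\bar\theta_0=Lk^{-2}\psi(kx)$ with $k$ large. Then $\lambda=L\lambda(\psi)$ and $\|\bar\theta_0\|^{1/4}\|\bar\theta_0\|_{H^4}^{3/4}\lesssim L$. By Theorem \ref{A}(1) with $s=4$, there is $c_1>0$, independent of $L$ and $k$, such that $T=c_1/L<T^*(\bar\theta_0)$ and $\mu=e^{c_1\lambda(\psi)}\le\frac32$. Fix $\sigma_0\in(\frac52+\frac1{2\mu},3)$.

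Given $s<3$ and $\epsilon>0$, first choose $L$ so that $T<\epsilon$. Then choose $k$ so that $\|\bar\theta_0\|_{H^s}<\epsilon/2$, which is possible because $\|\bar\theta_0\|_{H^s}\lesssim Lk^{\max\{s,0\}-3}$. By \eqref{infl} with $\sigma=\sigma_0$, the datum $\theta_0^N$ has the required property for large $N$.
\end{proof}

\end{document}
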